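\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\s}{\mathrm{s}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\begin{frontmatter}
\title{Approximability of safe set problems in vertex-weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,w)$ be a connected vertex-weighted graph of order $n$. A non-empty set $S$ of vertices is \emph{safe} if no component of $G[S]$ is adjacent to a heavier component of $G-S$. The least weight of a safe set and that of a connected safe set are denoted by $\s(G,w)$ and $\cs(G,w)$. Approximation schemes are known for connected safe sets in trees, but for general graphs no polylogarithmic ratio was known, even without weights. We approximate both parameters in deterministic polynomial time within $O(\log^3 n)$, and within $O(\log^2 n)$ for unweighted graphs. We also prove that polylogarithmic ratios are unavoidable: under the Exponential Time Hypothesis, the ratios must be $\Omega(\log^2 n/\log\log n)$ and $\Omega(\log n/\log\log n)$, respectively. The same lower bounds hold for minimum connected $(s,t)$-separators, where we match them up to the factor $\log\log n$.
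\end{abstract}
\end{frontmatter}

\section{Introduction}

Graphs are finite and undirected, and they are simple unless called multigraphs. A set $C$ of vertices of a graph $G$ is \emph{connected} if it is non-empty and $G[C]$ is connected. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$. A \emph{weighted graph} $(G,w)$ has a positive integer $w(v)$ on each vertex, and it is \emph{unweighted} if $w\equiv1$. For a vector $x$ indexed by $V(G)$, let $x(C)=\sum_{v\in C}x_v$ and $w\cdot x=\sum_v w(v)x_v$. The order of the input graph is $n\ge2$.

Suppose that $G$ is connected. A non-empty set $S\subseteq V(G)$ is a \emph{safe set} of $(G,w)$ if $w(C)\ge w(D)$ whenever a component $C$ of $G[S]$ is joined by an edge to a component $D$ of $G-S$. The \emph{safe number} $\s(G,w)$ is the least weight of a safe set, and the \emph{connected safe number} $\cs(G,w)$ is the least weight of a connected one.

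Safe sets were introduced by Fujita, MacGillivray and Sakuma \cite{FMS} as a model for placing refuges in a network. The weighted version is due to Bapat et al.~\cite{Bapat}, who viewed it as a measure of majority and vulnerability. Both parameters are NP-hard to compute, even for weighted stars \cite{Bapat}, and most positive results concern special graphs. There are exact algorithms for weighted paths and cycles \cite{Bapat,FJPS}, and for unweighted interval graphs and unweighted graphs of bounded treewidth \cite{Agueda}. Ehard and Rautenbach \cite{ER} found an approximation scheme for the connected safe number of a weighted tree. Fujita, Park and Sakuma \cite{FPS} determined the bipartite graphs and the chordal graphs for which $\s(G,w)=\cs(G,w)$ for all $w$, and announced a fully polynomial approximation scheme for the bipartite graphs on their list.

Much less is known for arbitrary graphs, although exact and heuristic methods have been developed \cite{BCH1,BCH2}. To our knowledge, the best guarantee is the ratio $\s(G,1)+1$ of Belmonte et al.~\cite{Belmonte} for unweighted graphs, which gives $O(\sqrt n)$ in terms of the order. The lower bound recorded in \cite{Agueda,Belmonte} is the constant $1.3606$, inherited from the vertex cover problem. Thus the question behind the applications has remained open.

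\begin{problem}\label{problem}
How well can $\s(G,w)$ and $\cs(G,w)$ be approximated in polynomial time on arbitrary graphs?
\end{problem}

The difficulty is that one set has to separate the graph and to be connected. A light separator may be very expensive to connect, so the two tasks cannot be treated one after the other. We give a rounding method which treats them together, and which also applies to the classical cut problems. Given pairs $(s_1,t_1),\ldots,(s_p,t_p)$ of distinct vertices, a \emph{connected multicut} is a connected set which contains none of these vertices and meets every $(s_i,t_i)$-path for every $i$. For $p=1$ it is a \emph{connected $(s,t)$-separator}.

\begin{thm}\label{thm:multicut}
There is a deterministic polynomial-time algorithm which, whenever a connected multicut exists, finds one whose weight is within a factor $O(\log^2 n\log 2p)$ of the minimum. For unweighted graphs the factor is $O(\log n\log 2p)$.
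\end{thm}

Our main result shows that the answer to Problem~\ref{problem} is polylogarithmic. We use the Exponential Time Hypothesis (ETH) only through its consequence that satisfiability of $3$-CNF formulas with $\nu$ clauses cannot be decided in time $2^{o(\nu)}$ \cite{IPZ}.

\begin{thm}[Main Theorem]\label{thm:main}
The following hold.
\begin{itemize}
\item[\rm(i)] There is a deterministic polynomial-time algorithm which finds, in every connected weighted graph $(G,w)$, a connected safe set of weight $O(\log^3 n)\,\s(G,w)$. For unweighted graphs the factor is $O(\log^2 n)$.
\item[\rm(ii)] Unless $\mathrm{P}=\mathrm{NP}$, neither $\s$ nor $\cs$ can be approximated in polynomial time within $O(\log n)$ on weighted graphs, or within any constant on unweighted graphs.
\item[\rm(iii)] There is $c>0$ such that, under ETH, neither $\s$ nor $\cs$ can be approximated in polynomial time within $c\log^2 n/\log\log n$ on weighted graphs, or within $c\log n/\log\log n$ on unweighted graphs.
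\end{itemize}
Moreover, {\rm(ii)} and {\rm(iii)} also hold for the least weight of a connected $(s,t)$-separator.
\end{thm}

For connected $(s,t)$-separators, the two theorems determine the best ratio under ETH up to a factor $O(\log\log n)$: it is $\log^2 n$ with weights and $\log n$ without. For safe sets, a factor $O(\log n\log\log n)$ remains between the bounds, and we do not determine the exact exponent.

A lower bound $\Omega(\log^{2-\epsilon}n)$ for unweighted connected $(s,t)$-separators is stated in \cite{NS}, which would conflict with Theorem~\ref{thm:multicut}. The reduction there starts from the group Steiner tree problem and adds one vertex for each group, adjacent to $s$, to $t$ and to the members of the group. Its analysis assumes that a connected separator stays connected when the added vertices are deleted, and this need not hold. We do borrow from \cite{NS} the device of forcing a vertex into a separator by joining it to both sides.

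The algorithm combines spreading metrics \cite{ENRS}, the random partitions of Calinescu, Karloff and Rabani \cite{CKR}, and the Steiner tree algorithm of Klein and Ravi \cite{KR}. The new ingredients are inequality \eqref{eq:connected}, which ties the metric to the connectivity of the separator, and a rescaling which turns that inequality into a fractional Steiner tree. The lower bounds use repeated substitution of edges, as in the diamond graphs of Imase and Waxman \cite{IW}, and accumulate a loss at each level, as in the work of Halperin and Krauthgamer \cite{HK}. Here the loss comes from the hardness of finding a minimum cut with exactly one edge of each color.

Section~\ref{sec:prel} collects known tools. Section~\ref{sec:round} develops the rounding method, and Section~\ref{sec:gadgets} constructs the gadgets for the lower bounds. The theorems are proved in Section~\ref{sec:main}.

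\section{Preliminaries}\label{sec:prel}

We begin with two simple facts on safe sets. The bound $\cs\le2\s$ is known \cite{FMS,ER}.

\begin{lem}\label{lem:safe}
Let $(G,w)$ be a connected weighted graph.
\begin{itemize}
\item[\rm(i)] If a connected set $S$ and all components of $G-S$ have weight at most $k$, then a connected safe set of weight at most $2k$ can be found in polynomial time.
\item[\rm(ii)] $\max_v w(v)\le \s(G,w)\le\cs(G,w)\le 2\,\s(G,w)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), if $S$ is not safe, add a heaviest component of $G-S$ to it.

For (ii), let $S$ be a minimum safe set. Every component of $G-S$ has weight at most $w(S)$, which gives the first inequality. The second is trivial. Consider the adjacency graph of the components of $G[S]$ and $G-S$, and root a spanning tree of it at a component of $G[S]$. Add to $S$ every component of $G-S$ which has a child. The resulting set is connected and safe. Each added component is no heavier than any of its children, so the added weight is at most $w(S)$.
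\end{proof}

Let $H_q=1+1/2+\cdots+1/q$ and $H_0=0$. For a pseudometric $d$ on a finite set $V$, let $\diam(B)$ be the $d$-diameter of $B\subseteq V$, and let
\[B_d(z)=\{v\in V: d(z,v)<1/2\}.\]
A partition of $V$ \emph{splits} $B$ if $B$ meets at least two parts. The next lemma is a deterministic form of the partition in \cite{CKR}.

\begin{lem}\label{lem:partition}
Suppose that we are given a rational pseudometric $d$ on $V$, a non-empty set $Z\subseteq V$, and non-empty sets $B_1,B_2,\ldots\subseteq V$ with rational costs $c_i\ge0$. In polynomial time we can find a partition of $V$ such that
\begin{itemize}
\item[\rm(a)] each part is disjoint from $Z$ or contained in $B_d(z)$ for some $z\in Z$;
\item[\rm(b)] any two points at distance $0$ are in the same part;
\item[\rm(c)] the total cost of the split sets $B_i$ is at most $2H_{|Z|}\sum_i c_i\,\diam(B_i)$.
\end{itemize}
\end{lem}

\begin{proof}
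Choose $R\in(0,1/2)$ and an ordering of $Z$ uniformly and independently. In this order, each $z\in Z$ forms a part from the unassigned points of its ball $\{v:d(z,v)\le R\}$. The remaining points, if any, form one more part. Then (a) and (b) hold.

Fix a set $B$, and number $Z$ as $z_1,z_2,\ldots$ by increasing distance from $B$. If $B$ is split, then some ball meets $B$, and the first such ball does not contain $B$. If its center is $z_j$, then
\[d(z_j,B)\le R<d(z_j,B)+\diam(B),\]
and $z_j$ precedes $z_1,\ldots,z_{j-1}$ in the random order. This has probability at most $2\,\diam(B)/j$. Hence (c) holds in expectation.

Only polynomially many values of $R$ give different systems of balls, and we try them all. Fix $R$ and an initial segment of the ordering. If a ball of this segment meets $B$, or if no ball at all meets $B$, then we know whether $B$ is split. Otherwise the conditional probability that $B$ is split is the proportion of centers whose balls do not contain $B$, among those whose balls meet $B$. So the method of conditional expectations applies.
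\end{proof}

We also need to round fractional Steiner trees. The weighted part of the following lemma is the algorithm of \cite{KR}, compared with a linear program as in \cite{GMNS}. We include a proof of the form that we use.

\begin{lem}\label{lem:steiner}
Let $(G,w)$ be a weighted graph and $r\in T\subseteq V(G)$. Suppose that $y\ge0$ satisfies $y(N(C))\ge1$ for every connected set $C$ which meets $T$ and avoids $r$. Then in polynomial time we can find a connected set $S\supseteq T$ with
\[w(S)\le w(T)+2H_n\,(w\cdot y).\]
If $w\equiv1$, we can find one with $|S|\le3|T|+2y(V(G))$.
\end{lem}

\begin{proof}
The hypothesis puts $T$ in one component, so we may assume that $G$ is connected.

Start with $S=T$. Suppose that $G[S]$ has components $K_1,\ldots,K_q$, each meeting $T$, where $q\ge2$ and $r\in K_q$. Let $w'$ be $0$ on $S$ and equal to $w$ elsewhere. Let $\ell_i(v)$ be the least $w'$-weight of a path from $K_i$ to $v$, not counting $v$. Put
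\[\gamma=\min\Big\{\frac{w'(v)+\sum_{i\in I}\ell_i(v)}{|I|}: v\in V(G),\ I\subseteq\{1,\ldots,q\},\ |I|\ge2\Big\}.\]
A minimizing pair can be found by sorting the numbers $\ell_i(v)$ for each $v$.

For $i<q$ and $0\le\rho<\gamma$, the set $C=\{v:\ell_i(v)+w'(v)\le\rho\}$ is connected and contains $K_i$. It avoids $r$, since the choice $v=r$, $I=\{i,q\}$ shows that $\ell_i(r)\ge2\gamma$. Every $v\in N(C)$ satisfies $\ell_i(v)\le\rho<\ell_i(v)+w'(v)$. Integrating $y(N(C))\ge1$ over $\rho$ and summing over $i$, we obtain
\[(q-1)\gamma\le\sum_v y_v\sum_{i<q}\min\{w'(v),(\gamma-\ell_i(v))^+\},\]
where $a^+=\max\{a,0\}$. The inner sum is at most $w'(v)$. This is clear if at most one index has $\ell_i(v)<\gamma$, and otherwise it follows from the definition of $\gamma$, with $I$ the set of these indices. Thus $\gamma\le (w\cdot y)/(q-1)$.

Add to $S$ the paths corresponding to a minimizing pair $(v,I)$. The new number of components is $q'\le q-|I|+1$, and the added weight is at most
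\[\gamma|I|\le 2(w\cdot y)\frac{q-q'}{q-1}\le 2(w\cdot y)(H_{q-1}-H_{q'-1}).\]
Repeating this step proves the first assertion.

Now let $w\equiv1$. Let $T_j$ be the set of vertices at graph distance at most $j$ from $T$, and let $q_j$ be the number of components of $G[T_j]$. For $j\ge1$, each component $K$ of $G[T_j]$ avoiding $r$ contains a component $C$ of $G[T_{j-1}]$. This $C$ meets $T$, and $N(C)\subseteq K\setminus T_{j-1}$. The sets $K\setminus T_{j-1}$ are pairwise disjoint, so
\[\sum_{j\ge1}(q_j-1)\le y(V(G)).\]
In the complete graph on $T$ with graph distances as lengths, the edges of length at most $2j+1$ form a spanning subgraph with $q_j$ components. By Kruskal's algorithm, a minimum spanning tree has length at most $3(|T|-1)+2\sum_{j\ge1}(q_j-1)$. Replacing its edges by shortest paths gives $S$.
\end{proof}

The lower bounds rest on two known reductions.

\begin{thm}[\cite{Petrank}, see also \cite{GS}]\label{thm:coloring}
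There are $\eta>0$ and a polynomial-time map from $3$-CNF formulas $\varphi$ to graphs $J$ with at least one edge such that the following holds. If $\varphi$ is satisfiable, then $J$ is $3$-colorable. Otherwise every map $V(J)\to\{1,2,3\}$ leaves at least $\eta|E(J)|$ edges monochromatic.
\end{thm}

\begin{thm}[\cite{RS,DS}]\label{thm:cover}
There are $\eta'>0$ and a polynomial-time map from $3$-CNF formulas $\varphi$ with $\nu$ clauses to triples $(\Omega,\mathcal F,\tau)$, where $\mathcal F$ is a family of sets with union $\Omega$ and $1\le\tau\le|\mathcal F|$ is an integer, such that the following holds. If $\varphi$ is satisfiable, then $\tau$ members of $\mathcal F$ cover $\Omega$. Otherwise every cover has at least $\eta'\tau\ln\nu$ members.
\end{thm}

\section{Pseudometrics and connected separators}\label{sec:round}

Throughout this section, $(G,w)$ is a weighted graph with vertex set $V$ and a distinguished vertex $r$.

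\subsection{A linear relaxation}

A \emph{candidate} is a rational pair $(x,d)$, where $x\in[0,1]^V$, $x_r=1$, and $d$ is a pseudometric on $V$ with values in $[0,1]$, such that
\begin{equation}\label{eq:edge}
d(u,v)\le x_u+x_v\qquad\text{for all }uv\in E(G).
\end{equation}
We consider the further inequalities
\begin{equation}\label{eq:connected}
d(u,v)\le x(N(C))\qquad\text{for all connected }C\not\ni r\text{ and all }u,v\in N[C].
\end{equation}
For $S\subseteq V$, let $x^S$ be its indicator vector. Let $d^S(u,v)=0$ if $u=v$ or if $u$ and $v$ lie in one component of $G-S$, and let $d^S(u,v)=1$ otherwise.

\begin{lem}\label{lem:valid}
If $S$ is connected and $r\in S$, then $(x^S,d^S)$ is a candidate satisfying \eqref{eq:connected}.
\end{lem}

\begin{proof}
Only \eqref{eq:connected} needs an argument, and only when $N(C)\cap S=\emptyset$. In that case $C\cap S=\emptyset$ as well, since a path in $G[S]$ from $C$ to $r$ would meet $N(C)$. Hence $N[C]$ lies in one component of $G-S$.
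\end{proof}

\subsection{Rounding}

We do not need to test all of the inequalities \eqref{eq:connected}. It is enough to find a violated one whenever the rounding fails.

\begin{prop}\label{prop:round}
Let $\emptyset\ne Z\subseteq V$, and let $(x,d)$ be a candidate such that
\begin{equation}\label{eq:budget}
w\cdot x\le k,\qquad\text{and}\qquad x_v=0\ \text{ whenever }w(v)>k.
\end{equation}
In polynomial time we can find either an inequality \eqref{eq:connected} violated by $(x,d)$, or a connected set $S$ such that
\begin{itemize}
\item[\rm(1)] $x_v>0$ for all $v\in S$;
\item[\rm(2)] each component of $G-S$ is disjoint from $Z$ or contained in $B_d(z)$ for some $z\in Z$;
\item[\rm(3)] $w(S)=O(kH_{|Z|}\log^2n)$, and $w(S)=O(kH_{|Z|}\log n)$ if $w\equiv1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V^+=\{v:x_v>0\}$ and $L=\lceil\log_2n\rceil$. Apply Lemma~\ref{lem:partition} to the sets
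\[B_{v,j}=\{u:d(u,v)\le2^{j+1}x_v\}\qquad(v\in V^+,\ 0\le j<L),\]
where $B_{v,j}$ has cost $2^{-j}w(v)$. If the partition has only one part, then $S=\{r\}$ works. Otherwise, let $\pad(v)$ be the least $d$-distance from $v$ to a vertex of another part. It is positive by Lemma~\ref{lem:partition}~(b). Define
\[y_v=\min\Big\{1,\frac{x_v}{\pad(v)}\Big\}.\]
Note that $y_r=1$ and that $y$ vanishes outside $V^+$.

\begin{clm}\label{clm:cost}
We have $w\cdot y\le(1+8LH_{|Z|})k$.
\end{clm}

\begin{proof}
If $y_v>1/n$, choose $0\le j<L$ with $2^{-j-1}<y_v\le2^{-j}$. Then $\pad(v)<2^{j+1}x_v$, so $B_{v,j}$ is split, and its cost is at least $w(v)y_v$. Since $\diam(B_{v,j})\le2^{j+2}x_v$, the split sets have total cost at most $8LH_{|Z|}(w\cdot x)$. By \eqref{eq:budget}, this is at most $8LH_{|Z|}k$, and the vertices with $y_v\le1/n$ contribute at most $k$.
\end{proof}

\begin{clm}\label{clm:split}
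If $B$ is split, $A\subseteq B$ and $x(A)\ge\diam(B)$, then $y(A)\ge1$.
\end{clm}

\begin{proof}
Every $v\in A$ has $0<\pad(v)\le\diam(B)$. So either $y_v=1$ for some $v\in A$, or $y(A)\ge x(A)/\diam(B)\ge1$.
\end{proof}

Let $T$ consist of $r$ and all vertices $u$ with $y_u\ge1/2$ which have a neighbor in another part. Then $T\subseteq V^+$ and $w(T)\le2(w\cdot y)$. By \eqref{eq:edge} and Claim~\ref{clm:split} with $A=B=\{u,v\}$, every edge $uv$ between different parts has an end in $T$.

For each $u\in T\setminus\{r\}$, use a maximum flow to find a set $A_u\subseteq V\setminus\{u\}$ of least $y$-value meeting all $(u,r)$-paths. We allow $r\in A_u$.

\medskip
\noindent\textbf{(Case 1)} Suppose that $y(A_u)<1$ for some $u$. Let $C$ be the component of $G-A_u$ containing $u$. Then $r\notin C$ and $y(N(C))<1$. The set $N[C]$ is split, because it contains $u$ and all its neighbors. By Claim~\ref{clm:split}, $x(N(C))<\diam(N[C])$, and we have found a violated inequality.

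\medskip
\noindent\textbf{(Case 2)} Suppose that $y(A_u)\ge1$ for all $u$. Then $y(N(C))\ge1$ for every connected set $C$ which meets $T$ and avoids $r$. Since $y$ vanishes outside $V^+$, the same is true in $G[V^+]$. Lemma~\ref{lem:steiner} gives a connected set $S$ with $T\subseteq S\subseteq V^+$, and (3) follows from Claim~\ref{clm:cost}. Each component of $G-S$ lies in one part, so (2) follows from Lemma~\ref{lem:partition}~(a).
\end{proof}

We use this proposition as a separation routine, following an idea of Carr et al.~\cite{CFLP}.

\begin{cor}\label{cor:ellipsoid}
There is a polynomial-time algorithm with the following property. It takes $G,w,r,Z,k$ and an explicit system $\mathcal L$ of rational linear constraints on $(x,d)$ which includes \eqref{eq:budget}. It either fails, or returns a candidate satisfying $\mathcal L$ together with a connected set $S$ satisfying {\rm(1)--(3)} for this candidate. It does not fail if $(x^{S_0},d^{S_0})$ satisfies $\mathcal L$ for some connected set $S_0\ni r$.
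\end{cor}

\begin{proof}
Let $P$ be the polytope defined by $\mathcal L$, by \eqref{eq:connected} and by the constraints defining a candidate. Each constraint has polynomial encoding length. Hence, given a strong separation oracle, the ellipsoid method finds a point of $P$ or concludes that $P=\emptyset$ in oracle-polynomial time \cite[Section~6.4]{GLS}.

At each query, we first check the polynomially many constraints other than \eqref{eq:connected}. If they hold, we apply Proposition~\ref{prop:round}, and we stop if it returns a set. If we never stop in this way, then every query has been answered by a violated constraint, which is a legitimate answer of a separation oracle. So the method either correctly concludes that $P=\emptyset$, and we fail, or it gives a point of $P$, at which Proposition~\ref{prop:round} must return a set. If $S_0$ exists, then $P\ne\emptyset$ by Lemma~\ref{lem:valid}.
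\end{proof}

\section{Rainbow cuts and gadgets}\label{sec:gadgets}

In this section we prove lower bounds for a separation problem in which some vertices may not be deleted.

\begin{defn}
A \emph{gadget} is a weighted graph $(F,w)$ with an independent set $U$ of \emph{fixed} vertices, two vertices $s,t\in U$ and a \emph{root} $r\notin U$, such that
\begin{itemize}
\item[\rm(1)] $F$ and $F-U$ are connected, and $w(r)=1$;
\item[\rm(2)] $r$ is adjacent to $s$ and $t$, and $F-r$ contains an $(s,t)$-path.
\end{itemize}
A \emph{solution} is a connected $(s,t)$-separator $S$ with $r\in S$ and $S\cap U=\emptyset$. We denote by $\opt(F)$ the least value of $w(S\setminus\{r\})$ over all solutions.
\end{defn}

\subsection{Rainbow cuts}

Fix a formula $\varphi$ and the graph $J$ of Theorem~\ref{thm:coloring}. By deleting isolated vertices and taking disjoint copies, we may assume that $J$ has no isolated vertex and $\eta|E(J)|\ge2$. Put $m=3|E(J)|$ and $\delta=\eta/6$.

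We define an edge-colored multigraph $\Gamma$. Its vertices are $s$, $t$, and two vertices $z',z''$ for each $z\in V(J)\cup E(J)$. For each edge $e=uv$ of $J$ and each $z\in\{u,v,e\}$, add a path $sz'z''t$ on three new edges, colored $(e,1),(e,2),(e,3)$ in this order. We call these three paths the \emph{rows} of $e$. There are $m$ rows and $m$ colors in total. A \emph{cut} of $\Gamma$ is the set of edges leaving a vertex set which contains $s$ but not $t$. It is \emph{rainbow} if it has exactly one edge of each color.

\begin{lem}\label{lem:rainbow}
Every cut of $\Gamma$ has at least $m$ edges. If $\varphi$ is satisfiable, then $\Gamma$ has a rainbow cut. Otherwise, every cut which has $c$ edges and misses $\mu$ colors satisfies $c+\mu-1\ge(1+\delta)m$.
\end{lem}

\begin{proof}
A cut contains one or three edges of each row, which proves the first assertion.

Let $\chi$ be a proper $3$-coloring of $J$, and give each edge $e$ the value $\chi(e)$ which is absent from its ends. Put $z'$ on the side of $s$ exactly when $\chi(z)\ge2$, and $z''$ exactly when $\chi(z)=3$. Each row through $z'$ has only its $\chi(z)$-th edge in this cut, so the cut is rainbow.

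Conversely, take any cut. All rows through $z'$ are cut in the same positions. Let $\chi(z)$ be the first such position. Suppose that $e=uv$ has $\chi(u)=\chi(v)$. Either some row of $e$ has three edges in the cut, or each row of $e$ has exactly one and some color $(e,i)$ is missed. If $\varphi$ is unsatisfiable, it follows that
\[(c-m)+\mu\ge\eta|E(J)|\ge1+\delta m.\qedhere\]
\end{proof}

From now on the colors are numbered $1,\ldots,m$, and the rows are oriented from $s$ to $t$. Fix $h\ge1$. Let $\Gamma_0$ be a single edge from $s$ to $t$, named by the empty word. Obtain $\Gamma_{j+1}$ from $\Gamma_j$ by replacing each edge $\sigma$ with a copy of $\Gamma$, whose vertices $s$ and $t$ are identified with the tail and head of $\sigma$. The copy of $f\in E(\Gamma)$ is named $\sigma f$. It is a \emph{child} of $\sigma$ and has the color of $f$.

A \emph{word} will mean a word of length at most $h$ over $E(\Gamma)$. Thus a word $\sigma$ is an edge of $\Gamma_{|\sigma|}$, and we call its ends its \emph{poles}. Let $U=V(\Gamma_h)$, and let $U_\sigma\subseteq U$ be the set of poles of $\sigma$ and of its extensions.

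Let $A\subseteq U$ contain $s$ but not $t$. We call $A$ and $U\setminus A$ the two \emph{sides}. A word is \emph{active} if each of its prefixes, including itself, has one pole on each side. If $\sigma$ is active and $|\sigma|<h$, then its active children form a cut in its copy of $\Gamma$. Let $\mu_\sigma$ be the number of colors missed by this cut, and let $\alpha_j$ be the number of active words of length $j$.

\begin{lem}\label{lem:levels}
The following hold.
\begin{itemize}
\item[\rm(i)] If $\varphi$ is satisfiable, then $A$ can be chosen so that each active word of length less than $h$ has exactly one active child of each color, and $U_\sigma$ lies on one side for each inactive word $\sigma$.
\item[\rm(ii)] If $\varphi$ is unsatisfiable, then every choice of $A$ satisfies
\begin{equation}\label{eq:levels}
\alpha_h+\sum_{\sigma\text{ active},\ |\sigma|<h}(\mu_\sigma-1)^+\,m^{h-|\sigma|-1}\ \ge\ \delta h\,m^h .
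\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
For (i), assign the sides level by level. If the poles of $\sigma$ are on different sides, divide its copy of $\Gamma$ by a rainbow cut. Otherwise put the whole copy on the side of the poles.

For (ii), let $P_j=\alpha_jm^{h-j}$, and let $Q_j$ be the contribution of the words of length $j$ to the sum in \eqref{eq:levels}. By Lemma~\ref{lem:rainbow}, $P_j\ge m^h$ and $P_{j+1}+Q_j\ge(1+\delta)P_j$. Hence $P_{j+1}-P_j+Q_j\ge\delta m^h$. Sum this over $0\le j<h$.
\end{proof}

Both gadgets below have $U$ as their set of fixed vertices, and neither contains the edges of $\Gamma_h$. Given a solution $S$, we always take $A$ to be the set of fixed vertices in the component of $F-S$ containing $s$. Then
\begin{equation}\label{eq:forced}
\text{$S$ contains every common neighbor of the poles of an active word.}
\end{equation}

\subsection{An unweighted gadget}

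\begin{prop}\label{prop:unweighted}
In time $m^{O(h)}$ we can construct an unweighted gadget $F$ such that, with $K=2m^h$, we have $\opt(F)\le K$ if $\varphi$ is satisfiable and $\opt(F)\ge\delta hK/2$ otherwise.
\end{prop}

\begin{proof}
Let $\Delta$ be the multigraph on vertices $a_0,\ldots,a_m$ which has, for each $f\in E(\Gamma)$ of color $i$, an edge named $f$ from $a_{i-1}$ to $a_i$. Starting with a single edge from a new vertex $r$ to a new vertex $r'$, define $\Delta_0,\ldots,\Delta_h$ by the same substitution as before, using $\Delta$ in place of $\Gamma$. Each word $\sigma$ is also an edge of $\Delta_{|\sigma|}$, and we call its ends there its \emph{ports}.

Subdivide each edge of $\Delta_h$ by one \emph{middle vertex}, and forget the orientations. The resulting graph is $F-U$. For $|\sigma|<h$, join both poles of $\sigma$ to all $m+1$ vertices of the copy of $\Delta$ which replaced $\sigma$. For $|\sigma|=h$, join both poles of $\sigma$ to its middle vertex. This defines a gadget $F$ with root $r$.

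Let $I_\sigma$ be the set of vertices of $F-U$ created by replacing or subdividing $\sigma$ and its extensions. The neighbors of $I_\sigma$ lie among the ports of $\sigma$ and the vertices of $U_\sigma$. If $|\sigma|<h$, a path between the ports of $\sigma$ with interior in $I_\sigma$ passes through one child of each color. By induction, for every word $\sigma$, such a path contains at least $m^{h-|\sigma|}$ middle vertices.

Suppose that $\varphi$ is satisfiable, and choose $A$ by Lemma~\ref{lem:levels}~(i). The active words of length $h$ form an $(r,r')$-path with $m^h$ edges in $\Delta_h$. It passes through all vertices of the copies of $\Delta$ which replaced active words. Let $S$ be the vertex set of its subdivision, so $|S\setminus\{r\}|=K$. Every vertex outside $S\cup U$ lies in $I_\sigma$ for a unique inactive child $\sigma$ of an active word, and the ports of this $\sigma$ are in $S$. Put $I_\sigma$ on the side of $U_\sigma$. No edge of $F-S$ now joins different sides, so $S$ is a solution.

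Suppose that $\varphi$ is unsatisfiable, and let $S$ be any solution.

\begin{clm}\label{clm:recursion}
If $\sigma$ is active and $|\sigma|<h$, then
\[|S\cap I_\sigma|\ \ge\sum_{f:\ \sigma f\text{ active}}|S\cap I_{\sigma f}|+(\mu_\sigma-1)^+\,m^{h-|\sigma|-1}.\]
\end{clm}

\begin{proof}
Let $a_0,\ldots,a_m$ be the vertices of the copy of $\Delta$ which replaced $\sigma$. They belong to $S$ by \eqref{eq:forced}. Call a color $i$ \emph{bridged} if $F[S]$ has an $(a_{i-1},a_i)$-path with interior in $I_{\sigma f}$ for some $f$ of color $i$.

Let $i<j$ be two colors. Let $W$ consist of $a_i,\ldots,a_{j-1}$ and the sets $I_{\sigma f}$ with $f$ of color between $i$ and $j$, inclusive. The only neighbors of $W$ in $F-U$ are $a_{i-1}$ and $a_j$. A path in $F[S]$ from $a_i$ to $a_0$ must leave $W$, so $i$ or $j$ is bridged. Thus at most one color is not bridged.

Each bridged color which is missed at $\sigma$ gives at least $m^{h-|\sigma|-1}$ vertices of $S$ in $I_{\sigma f}$ for an inactive child $\sigma f$ of that color. Since the sets $I_{\sigma f}$ are pairwise disjoint, the claim follows.
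\end{proof}

By \eqref{eq:forced}, $|S\cap I_\sigma|=1$ for every active word of length $h$. Applying Claim~\ref{clm:recursion} repeatedly from the empty word, we see that $|S\setminus\{r\}|$ is at least the left side of \eqref{eq:levels}. This completes the proof.
\end{proof}

\subsection{A weighted gadget}

With weights, each unit counted in \eqref{eq:levels} can be made to pay for a set cover.

\begin{prop}\label{prop:weighted}
Let $\mathcal F$ be a family with union $\Omega$, and let $\tau$ be a positive integer. Suppose that $\tau$ members cover $\Omega$ if $\varphi$ is satisfiable, and that every cover has at least $\lambda\tau$ members otherwise. In time polynomial in $m^h$, $|\Omega|$, $|\mathcal F|$ and $\tau$, we can construct a gadget $(F,w)$ and an integer $K$ such that $\opt(F)\le K$ if $\varphi$ is satisfiable and $\opt(F)\ge\delta h\lambda K/2$ otherwise. Both $w(V(F))$ and $K$ are bounded by a polynomial in the same quantities.
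\end{prop}

\begin{proof}
Besides $U$ and a root $r$, the graph $F$ has
\begin{itemize}
\item a \emph{set vertex} $(\sigma,X)$ for each word $\sigma$ of length $h$ and each $X\in\mathcal F$;
\item a \emph{test vertex} $(\sigma,\pi,\omega)$ for each word $\sigma$, each $\pi\in\{1,\ldots,m\}^{h-|\sigma|}$ and each $\omega\in\Omega$.
\end{itemize}
The \emph{block} of $(\sigma,\pi)$ consists of the set vertices $(\sigma\sigma',X)$ such that $\sigma'$ has color sequence $\pi$. Join $(\sigma,\pi,\omega)$ to both poles of $\sigma$ and to the vertices of this block with $\omega\in X$. Join $r$ to $s$, to $t$ and to all set vertices. Let $M$ be the number of test vertices. Give weight $M$ to the set vertices and weight $1$ to all other vertices. This is a gadget. Put $K=2M\tau m^h$.

Suppose that $\varphi$ is satisfiable. Choose $A$ by Lemma~\ref{lem:levels}~(i), and a cover $\mathcal F_0$ with $\tau$ members. Let $S$ consist of $r$, the test vertices with active words, and the set vertices $(\sigma,X)$ with $\sigma$ active and $X\in\mathcal F_0$. Then $w(S\setminus\{r\})\le M+M\tau m^h\le K$. An active word has an active extension with any prescribed color sequence. Hence each test vertex in $S$ is adjacent to a set vertex in $S$, and $S$ is connected.

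Put each test or set vertex with an inactive word $\sigma$ on the side of $U_\sigma$. Every edge of $F-S$ joins a test vertex with an inactive word $\sigma$ either to a pole of $\sigma$ or to a set vertex whose word extends $\sigma$. Its ends are therefore on the same side, so $S$ is a solution.

Suppose that $\varphi$ is unsatisfiable, and let $S$ be any solution. If $\sigma$ is active, then all test vertices $(\sigma,\pi,\omega)$ are in $S$ by \eqref{eq:forced}. Each has a neighbor in $S$, which must be a set vertex. So, for every $\pi$, the block of $(\sigma,\pi)$ contains at least $\lambda\tau$ vertices of $S$.

Consider the pairs $(\sigma,\pi)$ in which $\sigma$ is active, and either $|\sigma|=h$ or the first color of $\pi$ is missed at $\sigma$. Their blocks are pairwise disjoint. Indeed, for a vertex in such a block, $\sigma$ is the longest active prefix of its word, and $\pi$ is the color sequence of the rest. By \eqref{eq:levels}, there are at least $\delta hm^h$ such pairs. Hence
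\[w(S\setminus\{r\})\ge M\lambda\tau\,\delta hm^h=\delta h\lambda K/2.\qedhere\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:multicut} and~\ref{thm:main}}\label{sec:main}

\subsection{The upper bounds}

In both proofs we run the algorithm of Corollary~\ref{cor:ellipsoid} for every $r\in V(G)$ and every $k\in\{1,2,4,\ldots\}$ with $k\le2w(V(G))$, and we keep the lightest answer. The number of runs is polynomial in the input size.

\begin{proof}[Proof of Theorem~\ref{thm:multicut}]
Take $Z=\{s_1,\ldots,s_p\}$. Let $\mathcal L$ consist of \eqref{eq:budget} and the equations
\[x_{s_i}=x_{t_i}=0,\qquad d(s_i,t_i)=1\qquad(1\le i\le p).\]
A returned set $S$ avoids all $s_i$ and $t_i$ by (1). By (2), the component of $G-S$ containing $s_i$ has $d$-diameter less than $1$, so it does not contain $t_i$. Hence $S$ is a connected multicut. Let $S_0$ be an optimal one. The run with $r\in S_0$ and $w(S_0)\le k<2w(S_0)$ does not fail, and (3) gives the stated ratios.
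\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Take $Z=V(G)$. Let $\mathcal L$ consist of \eqref{eq:budget} and
\begin{equation}\label{eq:spread}
\sum_{v\in V(G)}w(v)\,(1-d(u,v))\le k\qquad(u\in V(G)).
\end{equation}
By \eqref{eq:spread}, each set $B_d(z)$ has weight at most $2k$. So if $S$ is returned, then each component of $G-S$ has weight at most $2k$. Lemma~\ref{lem:safe}~(i) gives a connected safe set of weight $O(k\log^3n)$, or $O(k\log^2n)$ if $w\equiv1$, which we take as the answer of this run.

Let $S_0$ be a minimum connected safe set, and consider a run with $r\in S_0$ and $w(S_0)\le k<2w(S_0)$. For $d=d^{S_0}$, the left side of \eqref{eq:spread} is $w(u)$ if $u\in S_0$, and the weight of the component of $G-S_0$ containing $u$ otherwise. Both are at most $w(S_0)$, so this run does not fail. Finally, $k<4\,\s(G,w)$ by Lemma~\ref{lem:safe}~(ii).
\end{proof}

\subsection{The lower bounds}

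It remains to pass from gadgets to graphs in which every vertex may be deleted.

\begin{lem}\label{lem:transfer}
Let $(F,w)$ be a gadget, and let $K\ge1$ and $g\ge2$ be integers. In time polynomial in $w(V(F))$, $K$ and $g$, we can construct connected weighted graphs $(F^*,w)$ and $(G,w)$, both unweighted if $F$ is, and an integer $k$, such that the following hold.
\begin{itemize}
\item[\rm(i)] If $\opt(F)\le K$, then $F^*$ has a connected $(s,t)$-separator of weight at most $2K$, and $\cs(G,w)\le4k$.
\item[\rm(ii)] If $\opt(F)\ge gK$, then every connected $(s,t)$-separator of $F^*$ has weight at least $gK$, and $\cs(G,w)\ge gk/2$.
\end{itemize}
\end{lem}

\begin{proof}
Obtain $F^*$ by subdividing each edge incident with $U$ by $g^3K$ vertices of weight $1$. Every solution of $F$ is a connected $(s,t)$-separator of $F^*$. Every path from $r$ to $U$ in $F^*$ contains at least $g^3K$ subdivision vertices.

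\begin{clm}\label{clm:project}
If $S$ is a connected $(s,t)$-separator of $F^*$ with $r\in S$ and $S\cap U=\emptyset$, then $S\cap V(F)$ is a solution of $F$.
\end{clm}

\begin{proof}
A path in $F^*[S]$ between vertices of $F$ uses no subdivided edge, so $S\cap V(F)$ is connected in $F$. If $S$ meets the interior of a subdivided edge, then it contains the end of that edge outside $U$. Hence an $(s,t)$-path of $F$ avoiding $S\cap V(F)$ would give an $(s,t)$-path of $F^*$ avoiding $S$.
\end{proof}

A connected $(s,t)$-separator of $F^*$ meets the subdivision of the path $srt$. If it avoided $r$, it would lie in the interior of one of these two subdivided edges, which is impossible since $F-r$ contains an $(s,t)$-path. So it contains $r$, and by Claim~\ref{clm:project} its weight is at least $\min\{g^3K,\opt(F)\}$. This proves the assertions on $F^*$.

Put $\ell=g\,w(V(F^*))$ and $k=\ell\binom g2K$. A \emph{cluster} is built as follows. Take $g$ vertices of weight $1$, called \emph{terminals}. For each pair of terminals take a copy of $F^*$ and replace its vertices $s,t$ by this pair. Identify the roots of all copies, and attach $k$ leaves of weight $1$ to each terminal. Let $G$ consist of $\ell$ clusters which share only the root $r$.

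Suppose that $\opt(F)\le K$. Let $S$ be the union of optimal solutions in all copies. It is connected, and $w(S)\le k+1\le2k$. A path in $G-r$ between two terminals, with no terminal in its interior, lies in one copy of $F^*$. Thus a component of $G-S$ contains at most one terminal, and its weight is at most $k+g\,w(V(F^*))\le2k$. By Lemma~\ref{lem:safe}~(i), $\cs(G,w)\le4k$.

Now suppose that $\opt(F)\ge gK$ and that $S$ is a connected safe set with $w(S)<gk/2$. Every component of $G-S$ has weight less than $gk/2$. If $r\notin S$, then $S$ lies in one cluster, and another cluster is a connected set of weight at least $gk$ avoiding $S$. Hence $r\in S$.

We show that each cluster contributes at least $g^3K/4$ to $w(S\setminus\{r\})$. If $S$ contains a terminal or another fixed vertex of the cluster, then it contains at least $g^3K$ of its subdivision vertices. Otherwise $S$ contains none of the leaves attached to its terminals, so each component of $G-S$ contains fewer than $g/2$ of these terminals. Thus at least $g^2/4$ pairs of them are separated. The copy of $F^*$ for such a pair meets the rest of $G$ only in $r$, $s$ and $t$, so its intersection with $S$ is connected. By Claim~\ref{clm:project}, this copy contributes at least $gK$, as required.

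Summing over the clusters gives $w(S)\ge\ell g^3K/4\ge gk/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $\varphi$ have $\nu\ge2$ clauses, and let $h$ be an integer exceeding a suitable absolute constant. Note that $m=\nu^{O(1)}$.

In the unweighted case, use Proposition~\ref{prop:unweighted} and put $g=\lfloor\delta h/2\rfloor$. In the weighted case, apply Theorem~\ref{thm:cover} to the conjunction of $\nu^{h-1}$ copies of $\varphi$ on disjoint sets of variables. This gives a set system of size $\nu^{O(h)}$ satisfying the hypothesis of Proposition~\ref{prop:weighted} with $\lambda=\eta'h\ln\nu$. Use that proposition and put $g=\lfloor\delta h\lambda/2\rfloor$.

Now apply Lemma~\ref{lem:transfer}. For an absolute constant $b\ge1$, the whole construction takes time at most $n_0=\nu^{bh}$, and the resulting graphs have order at most $n_0$. By Lemma~\ref{lem:safe}~(ii), both $\s(G,w)$ and $\cs(G,w)$ are at most $4k$ if $\varphi$ is satisfiable, and at least $gk/4$ otherwise. So an approximation of either parameter within a factor less than $g/16$ decides whether $\varphi$ is satisfiable. The same holds for connected $(s,t)$-separators of $F^*$. Moreover,
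\[g=\Omega(h)\ \text{ in the unweighted case},\qquad g=\Omega(h\ln n_0)\ \text{ in the weighted case},\]
with absolute implied constants.

For (ii), take $h$ to be an arbitrarily large constant. The reduction then runs in polynomial time.

For (iii), take $h=\lceil\sqrt\nu\,\rceil$, where $\nu$ is large. Then $\ln\ln n_0\ge\frac12\ln\nu$, and so
\[h=\frac{\ln n_0}{b\ln\nu}\ge\frac{\ln n_0}{2b\ln\ln n_0}.\]
If $c$ is small enough, each ratio in (iii) is less than the corresponding $g/16$ on our graphs. A polynomial-time algorithm with that ratio would decide satisfiability in time $n_0^{O(1)}=2^{O(\sqrt\nu\log\nu)}$, contrary to ETH.
\end{proof}

\end{document}
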